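# A short proof of the Calegari–Monden–Sato formulas for signature quasimorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calegari, Monden and Sato computed the ω-signature quasimorphisms of cyclic covers of the sphere on the braids $\sigma_1\cdots\sigma_{r-1}$ by a long calculation. We derive their formulas from one discrete Fourier transform and a doubling argument. The proof also shows that their first formula needs a correction of $-1$ at its last value of $r$. We then give short proofs of their defect theorem and of their bound on the stable commutator length of a Dehn twist. Finally, we prove linear independence of the quasimorphisms for any number of points.

## 1. Setting and results

Fix $m\ge4$ and $1\le j\le m-1$. Put
$$x=j/m,\qquad q=e^{2\pi i x},\qquad f(y)=\{y\}(1-\{y\}),$$
where $\{y\}$ is the fractional part of $y$.

Let $\Sigma\to S^2$ be the $m$-fold cyclic cover, branched at $m$ points, in which a clockwise loop about any branch point gives the same generator $t$ of the deck group. Let $G$ be the group of components of the centralizer of $t$ in $\mathrm{Diff}_+\Sigma$. It is a central extension, by $\mathbb Z/m$, of the mapping class group $\mathcal M_0^m$ of the $m$-pointed sphere [BH].

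Let $\sigma_l\in G$ be the lift of the counterclockwise half twist of the points $l,l+1$ that is supported over the twisting disc. These lifts satisfy the braid relations, so they are conjugate. Write $\delta_r=\sigma_1\cdots\sigma_{r-1}$.

Let $V\subset H_1(\Sigma;\mathbb C)$ be the $q$-eigenspace of $t$. The intersection form $v\cdot w$, taken antilinear in $v$, is nondegenerate, skew-Hermitian and $G$-invariant on $V$. For isometries $a,b$ of $V$, Meyer's cocycle $\tau(a,b)$ is the signature of the corresponding local system on a pair of pants. Explicitly ([Me]; see also [CC, §2]), it is the signature of the Hermitian form
$$(v+w)\cdot(1-b)w'\quad\text{on}\quad\{(v,w)\in V^2:(a^{-1}-1)v+(b-1)w=0\}.\tag{1}$$
Since $\mathcal M_0^m$ is rationally acyclic, there is a unique function $\phi=\phi_{m,j}:G\to\mathbb Q$ with
$$\phi(a)+\phi(b)-\phi(ab)=\tau(a,b).$$
These are the definitions and sign conventions of [CMS]. We cite that paper in its arXiv version.

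The defect of a quasimorphism is $D(\phi)=\sup|\phi(ab)-\phi(a)-\phi(b)|$, and its homogenization is $\bar\phi(a)=\lim\phi(a^n)/n$. We use the standard facts [Ca] that $\phi-\bar\phi$ is bounded, and that homogeneous quasimorphisms are conjugation invariant and additive on commuting elements. In particular, $\bar\phi$ descends to $\mathcal M_0^m$.

The main theorem is the following.

**Theorem A** ([CMS, Theorem 1.1], corrected at $r=m$). *Let $2\le r\le m$. Put $\varepsilon_r=0$ for $r<m$ and $\varepsilon_m=1$. Then*
$$\text{(i)}\quad \phi_{m,j}(\delta_r)=\frac{2(r-1)j(m-j)}{m(m-1)}-\varepsilon_r,$$
$$\text{(ii)}\quad \bar\phi_{m,j}(\delta_r)=\frac2r f(rx)-\frac{2(m-r)}{m-1}f(x).$$

Since $f(y)=\frac14-(\{y\}-\frac12)^2$, part (ii) is exactly the formula of [CMS].

Part (i) is stated there without $\varepsilon_r$, and that statement is false for $r=m$. For an independent check, take $m=4$ and $j=2$, so that $|\tau|\le\dim V=2$. The element $\delta_4$ has finite order $N$, so
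$$N\phi(\delta_4)=\sum_{k=1}^{N-1}\tau(\delta_4^k,\delta_4)<2N.$$
The uncorrected formula would give $\phi(\delta_4)=2$. The true value is $1$.

We also reprove the other two theorems in the introduction of [CMS].

**Theorem B.** *We have $D(\bar\phi_{m,j})\le D(\phi_{m,j})\le m-2$. If $m$ is even, then $D(\bar\phi_{m,m/2})=m-2$.*

**Theorem C.** *Let $\Gamma$ be the mapping class group $\mathcal M_g$ or the hyperelliptic mapping class group $\mathcal H_g$, with $g\ge1$. If $t_c\in\Gamma$ is a nonseparating Dehn twist, then*
$$\operatorname{scl}_\Gamma(t_c)\le\frac{g}{2(g+1)(2g+1)}=\frac1{2(2g+3+1/g)}.$$

### Previous work

For $j=m/2$, the function $\phi$ is the hyperelliptic Meyer function studied by Endo [En] and Morifuji [Mo]. Gambaudo and Ghys [GG] computed the analogous quasimorphisms on braid groups, through a four-dimensional theorem relating $\tau$ to link signatures. Fedorchuk [Fe] computed the classes of the Hodge eigenbundles of the same covers by algebraic geometry. For $\mathcal M_g$ with $g$ large, Monden [Mn] has since improved Theorem C.

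The only proof of Theorem A that I know is the one in [CMS, §6]. It builds an integral basis of $H_1(\Sigma)$ by Schreier's method, tabulates intersection numbers, and computes the matrices of the $\sigma_l$. It then constructs a Jordan basis for $\delta_r$ in three separate cases. Finally, it evaluates every $\tau(\delta_r^k,\delta_r)$ by a formula of Barge and Ghys and sums over a period.

### What is new

Our Fourier vectors are, up to normalization, the eigenvectors used in [CMS]. The simplification comes from two observations.

1. One can expand the operator $\delta_r-1$ in these vectors without completing them to a basis of $V$ (Lemma 3). A single formula then covers both the diagonalizable and the non-diagonalizable case.
2. The bounded function $\phi-\bar\phi$ is determined by the diagonal values $\tau(a,a)$, which can be read off from (1). This removes both the Barge–Ghys formula and the sum over a period (Lemma 4).

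The topological input reduces to one local intersection number. Theorems B(ii) and C become the cases $n=2$ and $n=g+1$ of one elementary inequality, with no further signature calculation. The original proof of Theorem C was already short, so the gain there is smaller.

We also obtain the following.

**Corollary D.** *For every $m\ge4$, the quasimorphisms $\bar\phi_{m,j}$ with $2\le j\le m/2$ are linearly independent, and $\bar\phi_{m,1}=0$.*

In [CMS], the first statement is checked by computer for $m\le30$ and the second is left open.

## 2. Proof of Theorem A

We use repeatedly that $\ker(a-1)=\operatorname{Im}(a-1)^\perp$ for any isometry $a$ of $V$.

**Lemma 1.**

(a) $|\tau(a,b)|\le\dim\big(\operatorname{Im}(a-1)\cap\operatorname{Im}(b-1)\big)$.

(b) *$\tau(a,a)$ is the signature of the form $w\cdot(a^{-1}-a)w'$ on $V$.*

(c) *$\phi$ is a class function, $\phi(1)=0$, and $\phi(a^{-1})=-\phi(a)$.*

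*Proof.* (a) The map $(v,w)\mapsto(1-b)w=(a^{-1}-1)v$ takes values in this intersection, and its kernel lies in the radical of (1).

(b) For $b=a$, the pairs in (1) are $(aw+z,w)$ with $az=z$. The form is $(a+1)w\cdot(1-a)w'=w\cdot(a^{-1}-a)w'$.

(c) The cocycle $\tau$ is invariant under simultaneous conjugation, so $\phi$ is a class function by uniqueness. If $b=a^{-1}$, then $v+w$ in (1) is fixed by $a$. Hence $\tau(a,a^{-1})=0$, which gives the other two claims. ∎

### The generators

The next lemma is the familiar unitary form of the Burau representation [Sq, Mc]. We include a proof. Put $\alpha=ie^{-\pi i x}$.

**Lemma 2.** *There are vectors $u_l\in V$, indexed by $l\in\mathbb Z/m$, with*
$$u_l\cdot u_{l+1}=\bar\alpha,\qquad u_l\cdot u_{l-1}=-\alpha,\qquad u_l\cdot u_l=\alpha-\bar\alpha,$$
*and all other products zero. The vectors $u_1,\dots,u_{m-2}$ form a basis of $V$, and*
$$\sigma_lw=w+\alpha\,(u_l\cdot w)\,u_l\qquad(1\le l\le m-1).$$

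*Proof.* Place the branch points in order on the real line, and choose one lift $H\subset\Sigma$ of the closed upper hemisphere. Let $\gamma_l$ be the edge of $H$ from the $l$-th point to the next. For an arc $\gamma$ joining ramification points, the chain $[\gamma]=\sum_{k=0}^{m-1}q^{-k}t^k\gamma$ is a cycle, and its class lies in $V$.

*Intersections.* Near a ramification point, $t$ is the clockwise rotation by $2\pi/m$. Suppose that $\gamma$ and $\gamma'$ leave this point, with $\gamma'$ in the sector between $\gamma$ and $t\gamma$. Push the centre of the star $\bigcup_k t^k\gamma'$ into that sector. The ray $t^k\gamma'$ now runs clockwise across $t\gamma,\dots,t^k\gamma$, and each crossing has sign $-1$. So this point contributes to $[\gamma]\cdot[\gamma']$ the amount
$$-\sum_{k=0}^{m-1}q^{-k}(q+\dots+q^k)=\frac{mq}{1-q}=-\rho\bar\alpha,\qquad \rho=\frac m{2\sin\pi x}>0.$$
Put $u_l=[\gamma_l]/\sqrt\rho$. Taking $\gamma=-\gamma_l$ and $\gamma'=\gamma_{l+1}$ gives $u_l\cdot u_{l+1}=\bar\alpha$, and hence $u_l\cdot u_{l-1}=-\alpha$. Nonadjacent edges have disjoint orbits. Since $\sum\gamma_l=\partial H$, we have $\sum u_l=0$, which gives the value of $u_l\cdot u_l$.

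*Basis.* The lifted cell structure has fixed vertices, $m$ free orbits of edges and two free orbits of faces. As $t$ acts trivially on $H_0$ and $H_2$, the Euler characteristic of the $q$-eigenspace gives $\dim V=m-2$. Pairing a relation $\sum\lambda_su_s=0$ with $u_l$ gives
$$\bar\alpha\lambda_{l+1}+(\alpha-\bar\alpha)\lambda_l-\alpha\lambda_{l-1}=0.$$
So a relation with $\lambda_{m-1}=\lambda_m=0$ is trivial.

*Action.* The map $\sigma_l$ is supported in a regular neighbourhood of the graph $\bigcup_kt^k\gamma_l$. The $q$-eigenspace of the first homology of this graph is spanned by $[\gamma_l]$. Thus $\operatorname{Im}(\sigma_l-1)\subset\mathbb Cu_l$, so $\sigma_l$ fixes $u_l^\perp$, and $\sigma_lw=w+\mu(u_l\cdot w)u_l$ for some $\mu$.

The half twist carries $\gamma_{l+1}$ to an arc in $H$ from the $l$-th point to the $(l+2)$-nd. Hence $\sigma_lu_{l+1}=u_l+u_{l+1}$, and $\mu=1/\bar\alpha=\alpha$. ∎

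### The Fourier transform

**Lemma 3.** *Let $2\le r\le m$ and $\theta_k=k/r-x$. There are pairwise orthogonal vectors $v_1,\dots,v_{r-1}\in V$ with*
$$\delta_rw=w+\sum_{k=1}^{r-1}e^{\pi i\theta_k}(v_k\cdot w)\,v_k,\qquad v_k\cdot v_k=2i\sin\pi\theta_k.\tag{2}$$
*If $r<m$, they are linearly independent. If $r=m$, then $v_j=0$ and the others form a basis of $V$.*

*Proof.* Use indices in $\mathbb Z/r$. Put $e_l=u_l$ for $1\le l<r$, and $e_0=-(u_1+\dots+u_{r-1})$.

Apply $\sigma_{r-1},\dots,\sigma_1$ in turn to $w$. By Lemma 2, we get $\delta_rw-w=\sum c_le_l$, where $c_0=0$ and
$$e_l\cdot w=\bar\alpha\,(c_l-c_{l+1})\tag{3}$$
for $l\ne0$. Both sides of (3) sum to zero over $\mathbb Z/r$, so it holds for $l=0$ too. Similarly, for any coefficients $\lambda_s$,
$$e_l\cdot\sum_s\lambda_se_s=\bar\alpha(\lambda_{l+1}-\lambda_l)+\alpha(\lambda_l-\lambda_{l-1}).\tag{4}$$
Indeed, we may subtract a constant to make $\lambda_0=0$. Then (4) is Lemma 2 for $l\neq0$, and it follows for $l=0$ by summing.

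Now let $\zeta=e^{2\pi i/r}$ and put
$$y_k=\sum_l\zeta^{-kl}e_l,\qquad \hat c_k=\sum_l\zeta^{kl}c_l,\qquad s_k=2\sin\frac{\pi k}r.$$
Note that $y_0=0$ and $\bar\alpha(1-\zeta^{-k})=s_ke^{-\pi i\theta_k}$. Therefore (3) and (4) give
$$y_k\cdot w=s_ke^{-\pi i\theta_k}\,\hat c_k,\qquad e_l\cdot y_k=\zeta^{-kl}s_k\,2i\sin\pi\theta_k.$$
Put $v_k=y_k/\sqrt{rs_k}$ for $1\le k<r$. The first equation and Fourier inversion, $\sum c_le_l=\frac1r\sum\hat c_ky_k$, give the formula for $\delta_r$. The second gives orthogonality and the value of $v_k\cdot v_k$.

The $v_k$ have the same span as $u_1,\dots,u_{r-1}$, so they are independent if $r<m$. If $r=m$, they span $V$. Since $\theta_j=0$, the vector $v_j$ is then orthogonal to $V$, and so vanishes. The other $m-2$ vectors form a basis. ∎

### Doubling

**Lemma 4.** *For $2\le r\le m$,*
$$\phi(\delta_r)-\bar\phi(\delta_r)+\varepsilon_r=\sum_{k=1}^{r-1}\Big(1-2\Big|\frac kr-x\Big|\Big)=2rf(x)-\frac2rf(rx).\tag{5}$$

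*Proof.* Write $a=\delta_r$, and let $k$ run over the indices with $v_k\ne0$. By (2), $av_k=e^{2\pi i\theta_k}v_k$. So for $n\ge1$,
$$a^nw-w=\sum_{s=0}^{n-1}a^s(aw-w)=\sum_k\sum_{s=0}^{n-1}e^{(2s+1)\pi i\theta_k}(v_k\cdot w)v_k.$$
Since $w\cdot w$ is imaginary and $(v_k\cdot w)(w\cdot v_k)=-|v_k\cdot w|^2$, we get
$$w\cdot(a^{-n}-a^n)w=-2\operatorname{Re}(w\cdot a^nw)=\sum_k\frac{\sin2\pi n\theta_k}{\sin\pi\theta_k}\,|v_k\cdot w|^2.$$
Here $|\theta_k|<1$, and the quotient means $2n$ when $\theta_k=0$. The functionals $w\mapsto v_k\cdot w$ are independent. So by Lemma 1(b), $\tau(a^n,a^n)$ is the sum of the signs of these quotients.

Let $B(y)=1-2\{y\}$ for $y\notin\mathbb Z$, and $B(y)=0$ for $y\in\mathbb Z$. Then $2B(y)-B(2y)=\operatorname{sgn}\sin2\pi y$. Put $\beta_k(n)=B(n|\theta_k|)$ if $\theta_k\ne0$, and $\beta_k(n)=1$ if $\theta_k=0$. We have shown that
$$2\phi(a^n)-\phi(a^{2n})=\tau(a^n,a^n)=\sum_k\big(2\beta_k(n)-\beta_k(2n)\big).$$
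So the bounded sequence $E(n)=\phi(a^n)-\bar\phi(a^n)-\sum_k\beta_k(n)$ satisfies $E(2n)=2E(n)$, and must vanish. The equation $E(1)=0$ is the first equality in (5), with $\varepsilon_m$ accounting for the omitted index $k=j$.

For the second equality, regard both sides as functions of $x\in[0,1]$. Both are continuous and piecewise affine, since the quadratic terms on the right cancel. Both vanish at $0$ and $1$. Their slopes change only at the points $k/r$, where both drop by $4$. Hence they agree. ∎

### Conclusion

For $2\le r\le m-2$, the image of $\delta_r-1$ lies in the span of $u_1,\dots,u_{r-1}$, which meets $\mathbb Cu_r$ trivially. Lemma 1(a) gives $\tau(\delta_r,\sigma_r)=0$. Since the $\sigma_l$ are conjugate,
$$\phi(\delta_r)=(r-1)\phi(\sigma_1)\qquad(2\le r\le m-1).$$

In $\mathcal M_0^m$, the power $\delta_r^r$ is the twist about a curve enclosing $r$ points, and this twist is trivial for $r=m-1$ and $r=m$. So $\delta_{m-1}$ and $\delta_m$ have finite order, and $\bar\phi$ vanishes on them.

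As $f((m-1)x)=f(x)$, equation (5) with $r=m-1$ reads
$$(m-2)\phi(\sigma_1)=2\Big(m-1-\frac1{m-1}\Big)f(x).$$
Thus
$$\phi(\sigma_1)=\frac{2mf(x)}{m-1}=\frac{2j(m-j)}{m(m-1)},$$
which proves (i) for $r<m$. For $r=m$, equation (5) reads $\phi(\delta_m)=2mf(x)-1$, which is again (i). Finally, (i) and (5) give
$$\bar\phi(\delta_r)=\frac{2m(r-1)}{m-1}f(x)-2rf(x)+\frac2rf(rx),$$
which is (ii). ∎

## 3. Proofs of Theorems B and C

### The upper bounds in Theorem B

Lemma 1(a) gives $D:=D(\phi)\le\dim V=m-2$. By Lemma 1(c), $|\phi([a,b])|\le D$ for every commutator.

We use a rearrangement in the style of Culler and Bavard (compare [Ba, Ca]). In any group,
$$uvw=[uv,wu^{-1}]\,wvu.$$
So replacing a subword $uvw$ by $wvu$ multiplies the whole word by one commutator, and changes $\phi$ by at most $2D$.

The replacement $(b^k)(ab)(a)\to(a)(ab)(b^k)$ turns $a^kb^k(ab)^2$ into $a^{k+2}b^{k+2}$. For $N=2n+1$, it therefore takes $n$ replacements to turn $(ab)^N$ into $a^Nb^N$. Hence
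$$|\phi((ab)^N)-\phi(a^N)-\phi(b^N)|\le2nD+D=ND.$$
Dividing by $N$ and letting $N\to\infty$ gives $D(\bar\phi)\le D$. ∎

The two remaining statements follow from one inequality.

**Lemma 5.** *Let $h$ be a homogeneous quasimorphism and $n\ge1$. If $(ab)^n$ commutes with $a$, then*
$$|h(ab)-h(a)-h(b)|\le\Big(1-\frac1n\Big)D(h).$$

*Proof.* Apply $h$ to the identity $(ab)^na^{-n}=\prod_{k=1}^na^kba^{-k}$. The left side gives $nh(ab)-nh(a)$. The right side gives $nh(b)$, up to an error of at most $(n-1)D(h)$. ∎

### Equality in Theorem B

Let $T_r=\delta_r^r$ be the full twist on the first $r$ strands, with $T_1=1$. By Theorem A,
$$\bar\phi(T_r)=2f(rx)-\frac{2r(m-r)}{m-1}f(x)\qquad(1\le r\le m).\tag{6}$$
The $T_r$ commute with each other, and $T_r$ commutes with $\sigma_s$ for $s\ne r$. The standard braid identity $T_r^{-1}T_{r+1}=\sigma_r\cdots\sigma_1\sigma_1\cdots\sigma_r$ gives $T_r^{-1}T_{r+1}=\sigma_rT_{r-1}^{-1}T_r\sigma_r$. Equivalently,
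$$(T_r\sigma_r)^2=T_{r-1}T_{r+1}.$$

Let $m$ be even and $x=1/2$. For even $r$ with $2\le r\le m-2$, formula (6) gives
$$\bar\phi(T_{r-1})+\bar\phi(T_{r+1})-2\bar\phi(T_r)-2\bar\phi(\sigma_r)=1+\frac1{m-1}+\frac{m-2}{m-1}=2.$$
Adapting the test elements of [CMS], take
$$a=T_2T_4\cdots T_{m-2},\qquad b=\sigma_2\sigma_4\cdots\sigma_{m-2}.$$
Then $(ab)^2=\prod_{r\text{ even}}T_{r-1}T_{r+1}$ commutes with $a$. Summing over $r$, we find $2\big(\bar\phi(ab)-\bar\phi(a)-\bar\phi(b)\big)=m-2$. Lemma 5 with $n=2$ gives $D(\bar\phi)\ge m-2$. ∎

### Proof of Theorem C

Let $m=2g+2$, and now let $\sigma_l$ denote the generators of the braid group $B_m$. Map $B_m$ to $\Gamma$ by sending them to the twists about the standard chain of $2g+1$ symmetric curves. Each of these twists is conjugate in $\Gamma$ to $t_c$. Put
$$a=\sigma_1\sigma_3\cdots\sigma_{2g+1},\qquad b=\sigma_2\sigma_4\cdots\sigma_{2g}.$$

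It is classical [BS] that $(ab)^{g+1}$ is Garside's half twist $\Delta$. Indeed, it is a positive braid with $\binom m2$ crossings that reverses the order of the strands. Since $\Delta\sigma_l\Delta^{-1}=\sigma_{m-l}$, it commutes with $a$. By the chain relation, $\Delta^2=(\sigma_1\cdots\sigma_{m-1})^m$ maps to $1$ in $\Gamma$.

So every homogeneous quasimorphism $h$ on $\Gamma$ satisfies $h(ab)=0$ and $h(a)+h(b)=(2g+1)h(t_c)$. Lemma 5 with $n=g+1$ gives
$$(2g+1)\,|h(t_c)|\le\frac g{g+1}D(h).$$
The group $\Gamma$ has finite abelianization. Bavard's duality theorem [Ba] therefore says that $\operatorname{scl}_\Gamma(t_c)=\sup_h|h(t_c)|/(2D(h))$, taken over homogeneous quasimorphisms of positive defect. The theorem follows. ∎

## 4. Proof of Corollary D

*Independence.* Since $r(m-r)=m^2f(r/m)$, formula (6) says that
$$\bar\phi_{m,j}(T_r)=2f(rj/m)-\frac{2j(m-j)}{m-1}f(r/m).$$
A relation $\sum_{2\le j\le m/2}c_j\bar\phi_{m,j}=0$ therefore gives, for a suitable $c_1$,
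$$\sum_{1\le j\le m/2}c_jf(rj/m)=0\qquad\text{for all }r\in\mathbb Z.$$
Put $C(r)=\sum_jc_j\sin^2(\pi rj/m)$. The Fourier series $f(y)=\frac2{\pi^2}\sum_{n\ge1}n^{-2}\sin^2\pi ny$ turns the relation into
$$\sum_{n\ge1}\frac{C(nr)}{n^2}=0.$$
Choose $r$ to maximize the periodic function $|C|$. Then $|C(r)|\le(\pi^2/6-1)|C(r)|$, so $C\equiv0$. By the independence of the characters of $\mathbb Z/m$, all the $c_j$ vanish.

*Vanishing.* For $j=1$, Lemma 3 with $r=m$ gives an orthogonal basis $v_2,\dots,v_{m-1}$ of $V$ with every $\theta_k\in(0,1)$. So the form is definite, and its isometry group $U(V)$ is compact.

Formula (1) defines a bounded Borel cocycle on all of $U(V)$ [Me, At]. Put $\psi(a)=\int\tau(a,c)\,dc$, using Haar probability measure. Integrating the cocycle identity
$$\tau(a,b)+\tau(ab,c)=\tau(a,bc)+\tau(b,c)$$
over $c$ gives $\tau(a,b)=\psi(a)+\psi(b)-\psi(ab)$. Thus $\phi_{m,1}-\psi$ is a homomorphism $G\to\mathbb R$, and it is zero because $H_1(G;\mathbb Q)=0$. So $\phi_{m,1}$ is bounded, and $\bar\phi_{m,1}=0$. ∎
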